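\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper, textwidth=16cm, textheight=22.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{q}[thm]{Question}
\newtheorem*{thm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Ideal points and strongly essential tribranched surfaces]
{Ideal points of character varieties and strongly essential tribranched surfaces}
\author{Claude}
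\date{Autonomous unpublished manuscript}

\begin{abstract}
Hara and Kitayama proved that an ideal point of a curve in the $\SL_n$-character variety of a $3$-manifold gives an essential tribranched surface, provided that $n=3$ or the manifold has boundary. We replace this proviso by a homological condition which is necessary and sufficient, and which can fail for every $n\geq 4$. Under this condition we make the surface strongly essential if the manifold has boundary, if the tautological representation is not faithful, or if some chamber stabiliser is not virtually solvable. We deduce that a compact orientable irreducible $3$-manifold contains a strongly essential tribranched surface exactly when its fundamental group is infinite, and that one is then given by an ideal point.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Culler and Shalen~\cite{CS} discovered that an ideal point of a curve of $\SL_2(\C)$-characters of a $3$-manifold group yields an action on a tree, and hence an essential surface. Hara and Kitayama~\cite{HK} carried the method over to $\SL_n(\C)$. The tree becomes a Euclidean building, and the surface becomes an {\em essential tribranched surface}, in which three sheets may meet along a curve. Their main theorem assumes that $n=3$ or that the boundary is non-empty. They also singled out the {\em strongly essential} tribranched surfaces, whose complementary regions are $\pi_1$-injective. Such a surface exhibits the $3$-manifold group as the fundamental group of a developable $2$-complex of groups \cite[Section~2.3]{HK}. They asked whether ideal points give strongly essential surfaces, whether the assumption on the boundary can be dropped, and whether every aspherical $3$-manifold contains an essential or a strongly essential tribranched surface \cite[Questions~6.2, 6.3 and~6.5]{HK}. Later Friedl, Kitayama and Nagel constructed essential tribranched surfaces in closed $3$-manifolds whose groups have rank at least $4$ \cite{FKN1}. They also showed that every connected unbranched essential surface is given by an ideal point for some $n$ \cite{FKN2}.

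In this article we settle the second and third questions, and the first one apart from a case specified below.

Let $M$ be a compact, connected, irreducible and orientable $3$-manifold, put $\pi=\pi_1(M)$, and let $n\geq3$. Let $\tilde x$ be an ideal point of an affine curve in the character variety $X_n(M)$. A lift of the curve to the representation variety provides a tautological representation $\rho$ of $\pi$, and an action of $\pi$ on a Bruhat--Tits building $\B$ of dimension $n-1$. There is an equivariant map from the universal cover $\wt M$ to $\B$, unique up to equivariant homotopy, and it induces a homomorphism
\[ f_*\colon H_3(M;\Z)\longrightarrow H_3(\B/\pi;\Z). \]
We say that $\tilde x$ {\em gives} a tribranched surface if the surface is dual to this action, as are those constructed in \cite{HK}; see Definition~\ref{def:give} and Remark~\ref{rem:give}.

\begin{thm*}[Theorems~\ref{thm:ess} and~\ref{thm:strong}]
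The following conditions are equivalent.
\begin{enumerate}
\item The ideal point $\tilde x$ gives an essential tribranched surface.
\item There is a tribranched surface in $M$ such that the trace function of every loop in its complement is holomorphic at $\tilde x$.
\item The homomorphism $f_*$ is zero.
\end{enumerate}
When they hold, $\tilde x$ gives a strongly essential tribranched surface in each of the following cases:
\begin{enumerate}
\item[(a)] $\partial M$ is non-empty;
\item[(b)] $\rho$ is not faithful;
\item[(c)] the stabiliser in $\pi$ of some chamber of $\B$ is not virtually solvable.
\end{enumerate}
\end{thm*}

The source of $f_*$ vanishes if $\partial M\neq\emptyset$, and its target vanishes if $n=3$, so this contains the main theorem of \cite{HK}. Condition (3) cannot be omitted. It fails at some ideal point of the $3$-torus for every $n\geq4$, and at some ideal point of every closed hyperbolic $3$-manifold for all large $n$ (Proposition~\ref{prop:ex}). We do not know whether the surface can be made strongly essential when (3) holds but none of (a), (b), (c) does. The existence problem, however, has a complete answer.

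\begin{thm}\label{thm:exist}
The following conditions on $M$ are equivalent: $\pi$ is infinite; $M$ contains a strongly essential tribranched surface; for some $n$, an ideal point of a curve in $X_n(M)$ gives a strongly essential tribranched surface.
\end{thm}

The equivalence in the Main Theorem combines classical obstruction theory with the surgery argument of \cite{HK}, and case (a) is elementary. The main work is for closed manifolds, where we proceed in three steps. First we equip each tetrahedron of a triangulation with a reflection preserving a map to $\B$. Next we lengthen the tetrahedra into solid tori with reflections, whose cores fix a large ball in $\B$. Finally we twist a tribranched surface many times along each solid torus. The twisting does not disturb the map to $\B$, and ping-pong shows that it makes all pieces $\pi_1$-injective. The twist is the annulus twist of knot theory \cite{Oso}. Solid tori are inserted as extra regions also in \cite{FKN1}. Manifolds assembled from $\pi_1$-injective handlebodies were studied by Coffey and Rubinstein~\cite{CR}, who assume a disk condition that we do not need.

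Section~\ref{sc:pre} collects preliminaries. Section~\ref{sc:ess} proves the equivalence and case (a), and Section~\ref{sc:strong} proves cases (b) and (c). Theorem~\ref{thm:exist} is deduced in Section~\ref{sc:app}, and Section~\ref{sc:q} records what remains open.

\section{Preliminaries on tribranched surfaces and buildings}\label{sc:pre}

We work in the piecewise-linear category. A tilde over a subset of $M$ denotes its preimage in $\wt M$, or a specified lift.

\subsection{Tribranched surfaces and dual complexes}

We follow \cite[Section~2]{HK}. Let $\Sigma\subset M$ be compact, and suppose that $(M,\Sigma)$ is locally modelled on $(\C\times[0,\infty),Y\times[0,\infty))$, where $Y$ is a union of three rays from the origin. Then $M$ is stratified into {\em branch curves}, {\em sheets} and complementary {\em regions}. We call these the {\em pieces} of $\Sigma$, and identify them with their compact cores. The set $\Sigma$ is a {\em tribranched surface} if each branch curve $C$ has a neighbourhood $Y\times C$ in $\Sigma$ and each sheet is orientable. Both conditions hold if the regions can be coloured so that the two sides of each sheet have different colours. Consider the following conditions.
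\begin{itemize}
\item[(E1)] For no region $N$ is $\pi_1(N)\to\pi$ surjective.
\item[(E2)] The maps $\pi_1(C)\to\pi_1(S)$ and $\pi_1(S)\to\pi_1(N)$ are injective whenever a branch curve $C$, a sheet $S$ and a region $N$ are incident.
\item[(E3)] No component of $\Sigma$ lies in a ball or in a collar of $\partial M$.
\item[(E4)] For every region $N$ the map $\pi_1(N)\to\pi$ is injective.
\end{itemize}
The surface is {\em essential} if it satisfies (E1)--(E3), and {\em strongly essential} if it satisfies all four.

When $M$ is closed, we call $\Sigma$ {\em injective} if all its pieces are $\pi_1$-injective in $M$ and no sheet is a sphere. An injective surface satisfies (E2) and (E4). It also satisfies (E3), because each component contains a branch circle or is a closed surface of positive genus, and so contains a loop which is nontrivial in $\pi$.

The manifold $M$ is a union of the regions $N$ and of products $S\times\Delta^1$ and $C\times\Delta^2$. Collapsing each $N$, $S$ and $C$ to a point defines a map $r\colon M\to W_\Sigma$ onto the {\em dual complex}, whose cells are vertices, edges and triangles. Likewise $\wt\Sigma$ has a dual complex $\wt W_\Sigma$, with quotient $W_\Sigma$. The {\em group} of a piece is the stabiliser in $\pi$ of one of its lifts. It fixes the corresponding cell of $\wt W_\Sigma$ pointwise.

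For a $2$-complex $W$ made of triangles, let $Y(W)$ be the graph formed by the barycentres of the edges and the segments joining them to the barycentres of the adjacent triangles. Thus $\Sigma=r^{-1}(Y(W_\Sigma))$. If $W'$ is a subdivision of $W_\Sigma$ into triangles, then $r^{-1}(Y(W'))$ is a tribranched surface with dual complex $W'$, which we call a {\em refinement} of $\Sigma$. Each of its pieces deformation retracts onto a fibre of $r$, that is, onto a parallel copy of a piece of $\Sigma$. Its closed sheets are copies of closed sheets of $\Sigma$. In particular, refinements of injective surfaces are injective.

\subsection{The building of an ideal point}

Choose a lift $D$ of the curve to $\operatorname{Hom}(\pi,\SL_n(\C))$, and an ideal point of $D$ over $\tilde x$. This defines a discrete valuation ring $\mathcal O\subset\C(D)$ with uniformiser $\varpi$ and residue field $\C$. The vertices of $\B$ are the homothety classes of $\mathcal O$-lattices in $\C(D)^n$, and $\pi$ acts through the tautological representation $\rho\colon\pi\to\SL_n(\C(D))$. The trace function $I_\gamma$ of $\gamma\in\pi$ is holomorphic at $\tilde x$ exactly when $\operatorname{tr}\rho(\gamma)\in\mathcal O$.

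The building is a CAT$(0)$ flag complex with connected vertex links \cite{AB}. The action preserves types, so the fixed set $\Fix(G)$ of a subgroup $G\leq\pi$ is a convex subcomplex, contractible if non-empty. It is non-empty if $\rho(G)$ is finite. By \cite[Corollary~4.5]{HK}, $\Fix(\pi)$ is empty; in particular $\pi$ is infinite.

\begin{lem}\label{lem:B}
Let $G\leq\pi$.
\begin{enumerate}
\item If $G$ is abelian and fixes a vertex, then it fixes a chamber.
\item If $G$ fixes a chamber with a vertex $v$, then the elements of $G$ fixing all vertices within distance $R$ of $v$ form a normal subgroup with solvable quotient.
\item If $G$ is finitely generated, then it fixes a vertex if and only if $I_\gamma$ is holomorphic at $\tilde x$ for all $\gamma\in G$.
\end{enumerate}
\end{lem}

\begin{proof}
A group fixing a vertex $v=[\Lambda]$ preserves $\Lambda$, and the chambers at $v$ are the full flags in $\Lambda/\varpi\Lambda\cong\C^n$. This gives (1). In (2), the image of $G$ in $\operatorname{Aut}(\Lambda/\varpi^R\Lambda)$ is an extension of a triangular group by a nilpotent group. The kernel fixes all lattices between $\varpi^R\Lambda$ and $\Lambda$, and these represent all vertices within distance $R$. In (3), a group preserving a lattice has traces in $\mathcal O$. Conversely, by \cite[Theorem~3.4(b)]{P}, every word in finitely many $n\times n$ matrices is a linear combination of words of bounded length, with coefficients that are rational polynomials in traces of words. So if the traces lie in $\mathcal O$, the $\mathcal O$-span of $\rho(G)$ is a finitely generated module. Applying it to any lattice produces an invariant lattice.
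\end{proof}

\subsection{Surfaces given by an ideal point}

\begin{defn}[Labellings]\label{def:give}
A {\em labelling} of $\Sigma$ is an equivariant map from the set of regions of $\wt\Sigma$ to the vertex set of $\B$ which sends the regions on the two sides of any sheet to the two ends of an edge. We say that $\tilde x$ {\em gives} $\Sigma$ if $\Sigma$ has a labelling.
\end{defn}

Equivalently, there is an equivariant map $\wt W_\Sigma\to\B$ carrying each cell linearly onto a simplex of the same dimension. Then $\Sigma$ is the inverse image of $Y(\B^{(2)}/\pi)$ under the induced map $M\to\B^{(2)}/\pi$. The group of a region fixes its label, so a labelled surface satisfies (E1).

\begin{rem}\label{rem:give}
The wording in \cite{HK} asks only that $\Sigma$ be the inverse image of $Y(\B^{(2)}/\pi)$ under some map $M\to\B/\pi$. Taken literally, this holds for every non-empty $\Sigma$: compose the distance from $\Sigma$ with a path which starts on that graph and leaves it at once. On that reading Theorem~\ref{thm:exist} answers Questions~6.2 and~6.3 of \cite{HK} affirmatively with no hypothesis. The surfaces actually constructed in \cite{HK,FKN2} come with labellings, and we use this stricter meaning throughout. Condition (2) of the Main Theorem is independent of this choice, and of the choice of lift.
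\end{rem}

\begin{lem}\label{lem:disc}
Suppose that $G\leq\pi$ fixes a $2$-simplex. Then every closed edge path of positive length in $X=\Fix(G)$ bounds a disc divided into triangles, each of which is mapped linearly onto a $2$-simplex of $X$.
\end{lem}

\begin{proof}
Let $\tau$ be a $2$-simplex of $X$. Any simplex of $X$ lies in an apartment together with $\tau$. This apartment meets $X$ in a convex polyhedron of dimension at least $2$, which is a manifold. Hence every vertex and every edge of $X$ lies in a $2$-simplex of $X$. Choosing $\tau$ to contain a given edge, we also see that the vertex links of $X$ are connected.

A {\em push} replaces a subpath $ab$ by $acb$, or conversely, where $a,b,c$ span a $2$-simplex of $X$. For such vertices we have sequences of pushes
\[ ca\to cba\to caba \qquad\text{and}\qquad aba\to acba\to aca. \]
Since the link of $a$ is connected, pushes can insert or delete any spur $aba$ next to an edge of the path. Since $X$ is simply connected, pushes therefore transform our path into the boundary of a $2$-simplex. Start with a disc bounded by the path. Each push cuts one triangle off the part of the disc not yet divided, and what remains at the end is a triangle.
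\end{proof}

\begin{prop}\label{prop:refine}
Suppose that the group of each region of $\Sigma$ fixes a vertex of $\B$, and the group of each sheet fixes an edge. Then $\tilde x$ gives a refinement of $\Sigma$.
\end{prop}

\begin{proof}
We map one cell of $\wt W_\Sigma$ from each orbit into the fixed set of its stabiliser $G$, and extend equivariantly. Send each vertex to a fixed vertex. For an edge, $\Fix(G)$ is connected, contains an edge, and contains the images of the two ends. So we can subdivide the edge and map it to an edge path of positive length. For a triangle, $G$ is cyclic and fixes a vertex, so it fixes a $2$-simplex by Lemma~\ref{lem:B}(1). We subdivide and map the triangle by Lemma~\ref{lem:disc}.
\end{proof}

\section{Construction of essential tribranched surfaces}\label{sc:ess}

\subsection{Manifolds with boundary}

\begin{prop}\label{prop:bdry}
If $\partial M\neq\emptyset$, then $\tilde x$ gives a strongly essential tribranched surface.
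\end{prop}

\begin{proof}
Triangulate $M$. Form the dual graph, with a vertex for each tetrahedron, one further vertex for the outside of $M$, and an edge for each triangle. Delete from $M$ the open tetrahedra and the open triangles belonging to a spanning tree. The result is a $2$-complex $K$ onto which $M$ collapses. Each vertex link of $K$ is obtained from a connected planar graph by deleting edges dual to a forest, so it is a connected graph with at least one edge.

Now $M$ has a handle decomposition with an $i$-handle for each $i$-simplex of $K$. Extend the cocores of the $1$-handles radially across the $2$-handles as far as the cocores of the latter. This gives a tribranched surface with dual complex $K$, all of whose pieces are contractible. By Proposition~\ref{prop:refine}, $\tilde x$ gives a refinement $\Sigma$, dual to a subdivision $K'$. Its pieces are contractible too, so (E1), (E2) and (E4) hold.

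The vertex links of $K'$ are connected, and $K'$ is obtained from $Y(K')$ by coning off a copy of each. Hence $\Sigma$ is connected and $\pi_1(\Sigma)\to\pi$ is surjective, so $\Sigma$ is not contained in a ball. If it lay in a collar, the complement of the collar would lie in one region, contradicting (E1).
\end{proof}

\subsection{The obstruction for closed manifolds}

\begin{lem}\label{lem:obs}
If $M$ is closed and $f_*=0$, then for some triangulation of $M$ there is an equivariant simplicial map $\tilde f\colon\wt M\to\B^{(2)}$.
\end{lem}

\begin{proof}
Triangulate and orient $M$, and take an equivariant cellular map $g\colon\wt M\to\B$. The complex $\B^{(2)}$ is simply connected and $\B$ is acyclic, so the module $A=\pi_2(\B^{(2)})$ is
\[ A=Z_2(\B)\cong C_3(\B)/\partial C_4(\B). \]
The restriction of $g$ to the $1$-skeleton extends to an equivariant map $\wt M\to\B^{(2)}$ if and only if an obstruction class in $H^3(M;A)$ vanishes. This class is represented by the cocycle sending a tetrahedron $\sigma$ to the class of the chain $g_\#\sigma$. By Poincar\'e duality, evaluation on $[M]$ identifies $H^3(M;A)$ with the coinvariants
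\[ A_\pi=C_3(\B/\pi)/\partial C_4(\B/\pi). \]
The last equality holds because stabilisers fix simplices pointwise. The obstruction thus becomes $f_*[M]$, which is zero. Finally, apply simplicial approximation, choosing the images of the vertices equivariantly.
\end{proof}

\begin{thm}\label{thm:ess}
Conditions $(1)$, $(2)$ and $(3)$ of the Main Theorem are equivalent.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:B}(3), condition (2) says that there is a tribranched surface $\Sigma$ in which the group of each region fixes a vertex. So (1) implies (2). Given such a $\Sigma$, the stabiliser of every cell of $\wt W_\Sigma$ has a non-empty, hence contractible, fixed set in $\B$. We can therefore construct an equivariant map $\wt W_\Sigma\to\B$ skeleton by skeleton. Then $f_*$ factors through $H_3(W_\Sigma)=0$, which is (3).

Assume (3). By Proposition~\ref{prop:bdry} we may suppose that $M$ is closed. For $\tilde f$ as in Lemma~\ref{lem:obs}, the inverse image of $Y(\B^{(2)})$ descends to a tribranched surface by \cite[Lemma~4.7]{HK}, and $\tilde f$ labels it. The rest is the surgery argument of \cite[Theorem~4.8]{HK}, which we repeat in terms of labels. Among labelled surfaces choose $\Sigma$ to minimise, lexicographically, the number of branch curves, the sum of $(2-\chi(S))^2$ over all sheets $S$, and the number of components. It satisfies (E1).

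If $\pi_1(C)\to\pi_1(S)$ is not injective, then $S$ is a disc. Thicken it and add it to the third region along $C$. This caps off the other two sheets, respects the labels and removes $C$, contrary to minimality.

If $\pi_1(S)\to\pi_1(N)$ is not injective, the loop theorem provides a compressing disc for $S$ in $N$. Thicken it and add it to the region on the other side of $S$. The branch curves are unchanged, while $2-\chi(S)$ either drops by $2$ or splits as a sum of two positive integers. This also contradicts minimality.

Suppose finally that a component $\Sigma_1$ lies in a ball. Let $V$ be the union of $\Sigma_1$ and those components of $M\setminus\Sigma_1$ which lie in the ball. Since $V$ and its complement are connected, a regular neighbourhood of $V$ has connected boundary, and this boundary lies in a single region. Adding $V$ to that region deletes $\Sigma_1$, and possibly other components, which is again a contradiction. So $\Sigma$ is essential.
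\end{proof}

\begin{prop}\label{prop:ex}
Let $M$ be closed. Suppose that a $d$-fold cover $M'$ has classes $a_1,a_2,a_3\in H^1(M';\Z)$ with non-zero cup product. Then for every $n\geq4d$ some ideal point of a curve in $X_n(M)$ has $f_*\neq0$.
\end{prop}

\begin{proof}
Put $\pi'=\pi_1(M')$. For $t\in\C^\times$, induce the representation
\[ \diag(t^{a_1},t^{a_2},t^{a_3},t^{-a_1-a_2-a_3}) \]
from $\pi'$ to $\pi$, and add a trivial summand of dimension $n-4d$. The determinant is $1$, since we induced a unimodular representation of even dimension. If $\gamma\in\pi'$ and some $a_i(\gamma)\neq0$, then an eigenvalue of $\gamma$, and hence the trace of a power of $\gamma$, has a pole at $t=0$. So $t=0$ defines an ideal point, and the $a_i$ vanish on all vertex stabilisers in $\pi'$. Consequently there is a $\pi'$-equivariant map $\B^{(2)}\to\R^3$, where $\pi'$ acts on $\R^3$ by the translations $(a_1,a_2,a_3)$. If $f_*$ were zero, Lemma~\ref{lem:obs} would show that the $a_i$ are pulled back from the $2$-complex $\B^{(2)}/\pi'$. Their product would then vanish.
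\end{proof}

This applies to the $3$-torus with $d=1$. It applies to every closed hyperbolic $M$ for some $d$, because a finite cover of $M$ maps to the $3$-torus with non-zero degree \cite{Su}.

\section{Construction of strongly essential tribranched surfaces}\label{sc:strong}

In this section $M$ is closed. The first two subsections do not involve an ideal point.

\subsection{Mirror complexes}

\begin{defn}[Mirror complexes]
A {\em mirror complex} is a triangulated $2$-dimensional polyhedron $K\subset M$ with the following structure.
\begin{itemize}
\item[(M1)] The closures $T_1,\dots,T_m$ of the components of $M\setminus K$ are solid tori, and $K$ is the union of their boundaries.
\item[(M2)] Each $T_j$ is identified with $S^1\times D^2$ so that the reflection $s_j(\theta,x,y)=(\theta,x,-y)$ is simplicial on $\partial T_j$.
\item[(M3)] The vertices of $K$ are coloured with three colours, adjacent vertices differently, and each $s_j$ preserves the colours.
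\end{itemize}
\end{defn}

It matters that each closed solid torus $T_j$ is embedded: its distinct lifts to $\wt M$ are disjoint.

\begin{lem}\label{lem:mirror}
Let $\T$ be a triangulation of $M$ with tetrahedra $B_1,\dots,B_m$. For each $j$, let $\sigma_j$ be a linear reflection of $B_j$ exchanging two vertices. Let $H\leq\pi$ be finitely generated. Then there is a compact set $\Omega\subset\wt M$ with the following property. For any $z_1,\dots,z_m\in H$, there are a mirror complex $K$ with solid tori $T_1,\dots,T_m$ and a map $q\colon M\to M$, homotopic to the identity and with equivariant lift $\tilde q$, such that:
\begin{enumerate}
\item $q$ maps each simplex of $K$ isomorphically onto a simplex of a subdivision of $\T^{(2)}$;
\item for $x\in\partial T_j$, either $q(s_jx)=q(x)$, or $q(x)\in B_j$ and $q(s_jx)=\sigma_jq(x)$;
\item $T_j$ has a lift $\wt T_j$ with stabiliser $\langle z_j^2\rangle$ and with $\tilde q(\partial\wt T_j)\subset H\Omega$.
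\end{enumerate}
\end{lem}

\begin{proof}
{\em Galleries.} Let $e_j$ be the edge of $B_j$ fixed pointwise by $\sigma_j$. Choose a triangle $F_j\supset e_j$ which is not a face of $B_j$, and a tetrahedron $B_j'\supset F_j$. Fix lifts $\wt B_j$ and $\wt B_j'$ sharing a lift of $e_j$. A {\em gallery} is a sequence of tetrahedra in which consecutive ones share a face. A gallery passing through a lift of $B_j$ can be diverted round an edge of that lift. So for each $h$ in a finite symmetric generating set of $H$, there is a gallery from $\wt B_j'$ to $h\wt B_j'$ containing no lift of $B_j$. Let $\Omega$ be the union of these finitely many galleries and of the $\wt B_j$ and $\wt B_j'$, over all $j$.

Given $z_j$, translates of these galleries form a gallery in $H\Omega$ from $\wt B_j'$ to $z_j\wt B_j'$. Project it to $M$ and traverse it twice. We obtain a closed gallery based at $B_j'$ which avoids $B_j$, represents $z_j^2$ and has an even number of steps.

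{\em Bands.} Draw two short disjoint segments in $F_j$, leading from interior points of $e_j$ into the interior of $F_j$. We prolong the first one along the closed gallery. For each tetrahedron $B$ of the gallery, we travel on the sphere $\partial B$ to an interior point of the next shared face. For the last one, which is $B_j'$, we travel to the free end of the second segment. This can always be done without meeting $B_j$ or the arcs already drawn. Indeed, $B_j\cap B$ is a simplex or empty, so these obstacles meet $\partial B$ in a disjoint union of contractible polyhedra, and the complement of such a set is connected.

We get an embedded arc in $\T^{(2)}$ which meets $B_j$ only in its ends. Put it in general position, and thicken each portion within the sphere on which it was drawn. The result is a thin embedded rectangle $\beta_j\subset\T^{(2)}$ which meets $B_j$ exactly in its two short sides, both contained in $e_j$. Co-orient each portion towards the interior of its tetrahedron. This co-orientation reverses at each step of the gallery, hence an even number of times. So the union of $\beta_j$ with the fixed disc of $\sigma_j$ is two-sided, and is therefore an annulus. By general position, different bands meet only in small squares inside triangles of $\T$, where two of them cross.

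{\em Slitting.} For $j=1,\dots,m$ in turn, cut $M$ open along $\beta_j$, leaving its long sides uncut. Insert a thin lens between the two copies of $\beta_j$, opening into $B_j$ at the two short sides. A later band which crosses $\beta_j$ is continued across either copy of the crossing square. The closure of every other complementary component lies locally on one side of the cut, so it is carried along homeomorphically. The union of $B_j$ and the lens is an embedded solid torus $T_j$. It has a reflection $s_j$ which agrees with $\sigma_j$ on the part coming from $B_j$ and exchanges the two copies of $\beta_j$. The fixed set of $s_j$ is the annulus found above, so $s_j$ has the form required in (M2). Let $K=\bigcup\partial T_j$, and let $q$ collapse all the lenses. Then (2) and (3) hold.

{\em Triangulation.} Map the barycentric subdivision of $\T^{(2)}$ simplicially to a triangle $\Delta$, sending the barycentre of each $i$-simplex to the $i$th vertex. This map is invariant under every $\sigma_j$. Subdivide $\Delta$ so that the images of the boundaries of the bands lie in the $1$-skeleton, and then subdivide barycentrically. The pull-back to $\T^{(2)}$ is a $3$-coloured triangulation, invariant under the $\sigma_j$, in which the bands and the unions of their long sides are full subcomplexes. Its pull-back under $q$ is a triangulation of $K$ satisfying (M2), (M3) and (1).
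\end{proof}

\subsection{Twisting along the solid tori}

Let $K$ be a mirror complex. Identify the triangulated annulus $A_j=\partial T_j/s_j$ with $S^1\times[-1,1]$, and let $p_j\colon T_j\to A_j$ be the projection $(\theta,x,y)\mapsto(\theta,x)$. A simplex $\alpha$ of $A_j$ has copies $\alpha^+$ and $\alpha^-$ in the halves $y\geq0$ and $y\leq0$ of $\partial T_j$. They coincide exactly when $\alpha\subset\partial A_j$. Put
\[ \Sigma_0=\bigcup_j p_j^{-1}(Y(A_j)). \]
This set meets $K$ in $Y(K)$. Near the barycentre of an edge of $K$ it is a disc, made of one sector from each adjacent solid torus. Near the barycentre of a triangle it is $Y\times\R$. Its regions are coloured by (M3), so it is a tribranched surface.

We may assume that, in a collar of $\partial A_j$, the graph $Y(A_j)$ consists of segments on which $\theta$ is constant. Choose small discs $D_\pm$ in the interior of $D^2$, centred on the $x$-axis near $x=\pm1$, so that $S^1\times D_\pm$ projects into this collar. Then $\Sigma_0$ meets the tubes $S^1\times D_\pm$ in meridian discs. Let $P$ be the closure of $D^2\setminus(D_+\cup D_-)$, and let $\delta$ be the segment of the $x$-axis between the two discs. Choose $u\colon P\to S^1=\R/\Z$ which vanishes away from a thin neighbourhood of $\delta$ and winds once as $\delta$ is crossed upwards. For $\nu\geq1$, the homeomorphism
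\[ h_\nu\colon S^1\times P\to S^1\times P,\qquad (\theta,w)\mapsto(\theta+\nu u(w),w) \]
is the identity on $\partial T_j$. Define $\Sigma_\nu$ by replacing $\Sigma_0\cap T_j$, for every $j$, with
\[ h_\nu\bigl(\Sigma_0\cap(S^1\times P)\bigr)\cup(S^1\times\partial D_+)\cup(S^1\times\partial D_-). \]
Giving the tubes a fourth colour, we see that $\Sigma_\nu$ is a tribranched surface.

It has two kinds of pieces. The {\em new pieces} are the tubes, and the annuli and circles on their boundaries; these circles wind $\nu$ times round $T_j$. The {\em old pieces} are the pieces of $\Sigma_0$, with the tubes drilled out and $h_\nu$ applied.

For a lift $T$ of some $T_j$, let $s_T$ be its reflection, and let $z_T\in\pi$ be the generator of its stabiliser corresponding to the positive direction of $\theta$. Define a graph $\G_\nu$ as follows. Its vertices are the simplices of $\wt K$. For each lift $T$ and each simplex $\alpha$ of $\partial T/s_T$, it has an edge from $\alpha^-$ to $z_T^\nu\alpha^+$, which we say {\em belongs to} $T$.

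\begin{lem}\label{lem:graph}
The disjoint union of the lifts of the old pieces is equivariantly homotopy equivalent to $\G_\nu$. Regions, sheets and branch curves correspond to the components made of vertices, edges and triangles of $\wt K$ respectively.
\end{lem}

\begin{proof}
The graph $Y(K)$ stratifies $K$ into contractible sets $\kappa^*$, one containing the barycentre of each simplex $\kappa$. The same holds for $A_j$. The pieces of $\Sigma_0$ are obtained from the $\kappa^*$ by attaching the sets $p_j^{-1}(\alpha^*)$. If $\alpha\not\subset\partial A_j$, this set misses the tubes, and is a product $\alpha^*\times[0,1]$ with its ends in $(\alpha^-)^*$ and $(\alpha^+)^*$. If $\alpha\subset\partial A_j$, it is a disc or a ball attached to $(\alpha^\pm)^*$ along a contractible set, and drilling adds one loop, which encircles a tube. In either case the effect up to homotopy is to attach one arc from $\alpha^-$ to $\alpha^+$, crossing $S^1\times\delta$ once upwards. After applying $h_\nu$, this arc winds $\nu$ times round $T_j$. Its lifts are the edges of $\G_\nu$.
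\end{proof}

Suppose that $\pi$ acts by isometries on a geodesic Gromov hyperbolic space $\X$. We call two loxodromic elements {\em unrelated} if no conjugates of them have a common fixed point at infinity.

\begin{prop}\label{prop:twist}
If the cores of $T_1,\dots,T_m$ are pairwise unrelated loxodromic elements, then $\Sigma_\nu$ is injective for all large $\nu$. All its pieces have free fundamental groups.
\end{prop}

\begin{proof}
The new pieces are $\pi_1$-injective because the cores have infinite order. By Lemma~\ref{lem:graph} it remains to prove that $\G_\nu$ is a forest for large $\nu$.

Fix a lift $T$. A simplex of $\partial T$ not fixed by $s_T$ is an end of exactly one edge belonging to $T$. The edges belonging to $T$ at a fixed simplex $\kappa$ form the line with vertices $z_T^{k\nu}\kappa$, $k\in\Z$. Hence a non-constant reduced path which starts at $\kappa$, and all of whose edges belong to $T$, ends at $z_T^{k\nu}s_T\kappa$ for some $k\neq0$.

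Choose an equivariant map $x$ from the set of simplices of $\wt K$ to $\X$. Suppose that $\kappa$ lies in distinct lifts $T$ and $T'$. These are lifts of different solid tori, so $z_T$ and $z_{T'}$ have no common fixed point at infinity. Therefore the Gromov products
\[ \bigl(z_T^a\,x(s_T\kappa)\bigm| z_{T'}^b\,x(s_{T'}\kappa)\bigr)_{x(\kappa)}\qquad(a,b\in\Z) \]
are bounded. There are finitely many orbits of triples $(\kappa,T,T')$, so one bound $c$ serves for all. Let $\varepsilon$ be a constant for the four-point inequality in $\X$. For large $\nu$, the distance from $x(\kappa)$ to $z_T^{k\nu}x(s_T\kappa)$ exceeds $2c+2\varepsilon$ for all $T$, all $\kappa\subset\partial T$ and all $k\neq0$.

Now divide a non-constant reduced path in $\G_\nu$ into maximal subpaths whose edges belong to a single lift. Let $x_0,\dots,x_l$ be the images under $x$ of the division points, including the ends. Then
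\[ d(x_i,x_{i+1})>2c+2\varepsilon,\qquad (x_{i-1}\mid x_{i+1})_{x_i}\leq c. \]
By induction, the four-point inequality gives $(x_0\mid x_{i+1})_{x_i}\leq c+\varepsilon$. So $d(x_0,x_i)$ is strictly increasing, and the path is not closed.
\end{proof}

\subsection{Ideal points and strongly essential tribranched surfaces}\label{ssc:ideal}

We first recall what we need about $3$-manifold groups. By Minasyan and Osin \cite[Theorem~2.8]{MO}, every subgroup of $\pi$ either is virtually polycyclic, or becomes acylindrically hyperbolic after division by a normal subgroup which is trivial or infinite cyclic. In particular, virtually solvable subgroups are virtually polycyclic. If $\pi$ is not virtually polycyclic, such a quotient $\bar\pi$ of $\pi$ acts acylindrically and non-elementarily on a hyperbolic Cayley graph $\X$. A subgroup is {\em non-elementary} if it contains two loxodromic elements with no common fixed point at infinity; it then contains a non-abelian free group. We use two facts.
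\begin{itemize}
\item[(A1)] If $G\leq\bar\pi$ is non-elementary, $G'\leq G$, and $G'\cap gG'g^{-1}$ is infinite for every $g\in G$, then $G'$ is non-elementary \cite[Lemma~7.1]{Os}.
\item[(A2)] A non-elementary subgroup contains arbitrarily many loxodromic elements, no two of which have non-zero powers conjugate in $\bar\pi$ \cite[Lemmas~5.4 and~5.6]{Hu}. Such elements are pairwise unrelated, because in an acylindrical action loxodromic elements with a common fixed point at infinity have a common non-zero power.
\end{itemize}

\begin{lem}\label{lem:abelian}
If $\pi$ has a normal subgroup $Z$ isomorphic to $\Z$ or $\Z^2$, then $M$ contains an injective tribranched surface whose sheets have abelian groups and whose pieces all have groups commensurable with $Z$.
\end{lem}

\begin{proof}
If $Z\cong\Z$, then $M$ has a Seifert fibration whose fibre generates a group commensurable with $Z$, by the Seifert fibre space theorem \cite{CJ,Ga} and the description of Seifert manifolds in \cite{Sc}. Take a triangulation $W$ of the base with the cone points among its vertices, and take the inverse image of $Y(W)$. Its pieces are fibres, vertical annuli and fibred solid tori. If $Z\cong\Z^2$, then $M$ is cut into interval bundles by an incompressible torus whose group is commensurable with $Z$ \cite[Theorem~11.1]{He}. Take this torus.
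\end{proof}

\begin{thm}\label{thm:strong}
Let $M$ be closed and $f_*=0$. If $\rho$ is not faithful, or if some chamber stabiliser is not virtually solvable, then $\tilde x$ gives a strongly essential tribranched surface.
\end{thm}

\begin{proof}
It suffices to find an injective surface satisfying the hypothesis of Proposition~\ref{prop:refine}, since a labelled injective surface is strongly essential. Note that $M$ is aspherical, so $\pi$ is torsion-free.

Suppose first that $\ker\rho$ is nontrivial and virtually solvable. It is then virtually polycyclic, so it has a nontrivial characteristic free abelian subgroup $Z$. This subgroup has infinite index in $\pi$, because $\Fix(\pi)=\emptyset$, and so has rank $1$ or $2$. The groups of the pieces provided by Lemma~\ref{lem:abelian} have finite image under $\rho$. They therefore fix vertices, and those of the sheets fix chambers by Lemma~\ref{lem:B}(1). This case is finished.

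Since $\ker\rho$ fixes every chamber, we may now assume that the stabiliser $\pi_c$ of a chamber $c$ is not virtually solvable.

{\em Step 1: elements fixing large balls.} Let $v$ be a vertex of $c$. For $R\geq1$, let $\pi_R\leq\pi_c$ consist of the elements fixing all vertices within distance $R$ of $v$. By Lemma~\ref{lem:B}(2), $\pi_R$ is not virtually solvable, so its image in $\bar\pi$ is infinite. For each $g\in\pi$, the group $\pi_c\cap g\pi_cg^{-1}$ contains some $\pi_R$. By (A1), $\pi_c$ is non-elementary on $\X$. Choose a finitely generated non-elementary subgroup $H\leq\pi_c$. For every $R$, the subgroup $H\cap\pi_R$ is normal in $H$ with solvable quotient. So it has infinite image in $\bar\pi$, and is non-elementary by (A1).

{\em Step 2: a symmetric map.} Take a triangulation $\T$ and a map $\tilde f\colon\wt M\to\B^{(2)}$ from Lemma~\ref{lem:obs}. We may assume that no triangle is mapped to a point. Indeed, suppose that a triangle $\tau$ is mapped to a vertex $w$, and let $b,b'$ be the remaining vertices of the two tetrahedra containing $\tau$. Retriangulate their union as the join of $\partial\tau$ with a path $b,u_1,\dots,u_k,b'$, where $k\geq1$. Send $u_1,\dots,u_k$ to the vertices of an edge path in the link of $w$. We let this path start at $\tilde f(b)$ unless $\tilde f(b)=w$, and end at $\tilde f(b')$ unless $\tilde f(b')=w$. Done equivariantly, this gives a simplicial map to $\B^{(2)}$ again. The triangle $\tau$ has disappeared. Each new triangle contains some $u_i$ and a vertex of $\tau$, so it is not mapped to a point.

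In each tetrahedron $B_j$, two vertices have the same image when $B_j$ is lifted to $\wt M$. Let $\sigma_j$ be the reflection exchanging two such vertices. Then $\tilde f$ is invariant under the lifts of $\sigma_j$. Moreover, $\sigma_j$ preserves every edge of $B_j$ which $\tilde f$ collapses, since otherwise a face would be mapped to a point.

{\em Step 3: the surface.} Let $\Omega$ be given by Lemma~\ref{lem:mirror} for $\T$, the $\sigma_j$ and $H$. Choose $R$ so that all simplices meeting $\tilde f(\Omega)$ have their vertices within distance $R$ of $v$. Since $H$ fixes $v$, the same holds for $\tilde f(H\Omega)$. By Step~1 and (A2), there are pairwise unrelated loxodromic elements $z_1,\dots,z_m\in H\cap\pi_R$. Let $K$ and $q$ be the resulting mirror complex and map. By Lemma~\ref{lem:mirror}(3) and conjugation, every lift $T$ has the following property:
\begin{equation}\tag{$*$}
z_T\text{ fixes pointwise every simplex of $\B$ which meets }\tilde f\tilde q(\partial T).
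\end{equation}
By Proposition~\ref{prop:twist}, $\Sigma_\nu$ is injective for some $\nu$.

{\em Step 4: the groups of the pieces.} The group of a new piece lies in some $\langle z_T\rangle$, so it fixes a chamber by ($*$).

For a simplex $\kappa$ of $\wt K$, let $\ell(\kappa)\in\B$ be the image of its barycentre under $\tilde f\tilde q$. By Lemma~\ref{lem:mirror}(2), Step~2 and ($*$), we have
\[ \ell(\alpha^-)=\ell(\alpha^+)=\ell(z_T^\nu\alpha^+) \]
for every edge of $\G_\nu$. Thus $\ell$ is constant on each component of $\G_\nu$. By Lemma~\ref{lem:graph}, the group of an old piece fixes the corresponding point of $\B$, and hence the smallest simplex containing it. This deals with the regions, and with the sheets for which the point is not a vertex.

Consider finally a sheet for which the point is a vertex $w$. Let $\pi^w$ be the subgroup of $\pi$ fixing all simplices that contain $w$. By Step~2, $\tilde f^{-1}(w)$ is contained in the $1$-skeleton of $\wt\T$. So for each edge $\kappa$ of $\wt K$ in the corresponding component of $\G_\nu$, the segment $\tilde q(\kappa)$ lies in a unique edge $e(\kappa)$ of $\wt\T$, and $\tilde f$ collapses this edge to $w$. The reflections preserve collapsed edges, so $e(\alpha^-)=e(\alpha^+)$ for each edge of the component. Also $z_T\in\pi^w$ for such an edge, by ($*$). Hence all the $e(\kappa)$ lie in one $\pi^w$-orbit. As $\pi$ acts freely on the edges of $\wt\T$, the group of the sheet is contained in $\pi^w$, and so it fixes an edge of $\B$.
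\end{proof}

Together with Theorem~\ref{thm:ess} and Proposition~\ref{prop:bdry}, this proves the Main Theorem.

\section{An application to aspherical manifolds}\label{sc:app}

The construction of Section~\ref{sc:strong} does not need an ideal point to get started.

\begin{prop}\label{prop:free}
If $M$ is closed and $\pi$ is not virtually polycyclic, then $M$ contains a strongly essential tribranched surface all of whose pieces have free fundamental groups.
\end{prop}

\begin{proof}
Take any triangulation and any reflections $\sigma_j$. Apply Lemma~\ref{lem:mirror} with $H=\pi$ and with elements $z_j$ from (A2), and then apply Proposition~\ref{prop:twist}. Condition (E1) holds because $M$ is closed and aspherical, so that $\pi$ is not free.
\end{proof}

To detect a surface by an ideal point we use the induced representations of \cite{FKN2}, together with the following case of a theorem of Shepherd \cite[Theorem~1.6]{Sh}. Let $\pi$ be hyperbolic and virtually special, let $G\leq\pi$ be quasiconvex, and let $g\in\pi$ have infinite order with no non-zero power conjugate into $G$. Then there are a normal subgroup $\pi'$ of finite index and a non-zero homomorphism $a\colon\pi'\to\Z$ which vanishes on the intersection of $\pi'$ with every conjugate of $G$.

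\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Suppose that $\pi$ is finite. If $\partial M\neq\emptyset$, then $M$ is a ball and (E1) cannot hold. If $M$ is closed, a strongly essential surface has no branch circles, and its components are spheres. It is then empty by irreducibility and (E3), which contradicts (E1).

Suppose that $\pi$ is infinite. We must find an ideal point which gives a strongly essential surface. If $\partial M\neq\emptyset$, there is a non-zero homomorphism $a\colon\pi\to\Z$. We apply the Main Theorem to the curve $\diag(t^a,t^{-a},1)$ at $t=0$. If $M$ is closed and Haken, then \cite[Theorem~1.2 and its proof]{FKN2} provides an ideal point which gives two parallel copies of an essential surface, and their union is strongly essential. Otherwise $M$ is Seifert fibred or hyperbolic, by geometrisation.

In these two cases we claim that there are an injective surface $\Sigma$, a normal subgroup $\pi'\leq\pi$ of finite index, and a non-zero homomorphism $a\colon\pi'\to\Z$ which vanishes on the intersection of $\pi'$ with the group of every region of $\wt\Sigma$.

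If $M$ is Seifert fibred, take the vertical surface from the proof of Lemma~\ref{lem:abelian}. The base orbifold has a finite regular cover by an orientable surface of positive genus, and we pull back $\pi'$ and $a$ from that surface.

If $M$ is hyperbolic, take $\Sigma$ from Proposition~\ref{prop:free}. By tameness and the covering theorem, a finitely generated subgroup of $\pi$ is either convex cocompact or a virtual surface fibre group \cite[Section~4.1]{AFW}. So a finitely generated free subgroup is convex cocompact, and has a non-empty domain of discontinuity. Given two such subgroups $G_1$ and $G_2$, choose open discs $U_i\subset\partial\mathbb H^3$ disjoint from their translates under $G_i\setminus\{1\}$. Some $\gamma\in\pi$ carries the complement of $U_2$ into $U_1$. By ping-pong, $G_1$ and $\gamma G_2\gamma^{-1}$ generate their free product. By induction, there is one finitely generated free subgroup $G$ containing a conjugate of the group of each region.

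The geodesics with both ends in the limit set of $G$ project to a compact nowhere dense subset of the unit tangent bundle of $M$. Closed geodesics are dense, so some nontrivial $g\in\pi$ has no non-zero power conjugate into $G$. The group $\pi$ is virtually special \cite{A}, and Shepherd's theorem proves the claim.

Now induce $\diag(t^a,t^{-a})$ from $\pi'$ to $\pi$ and add a trivial summand. As in Proposition~\ref{prop:ex}, $t=0$ defines an ideal point. The restriction of $\rho$ to $\pi'$ is a sum of characters given by conjugates of $\pm a$ and a trivial character. Hence the groups of the regions of $\Sigma$ have finite image, and condition (2) of the Main Theorem holds. Some of these groups are infinite, so $\rho$ is not faithful. Case (b) of the Main Theorem completes the proof.
\end{proof}

\section{Questions}\label{sc:q}

The twisting in Section~\ref{sc:strong} uses many elements which fix a large ball in the building. One case is therefore not covered, and for $n=3$ it is all that remains of \cite[Question~6.2]{HK}.

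\begin{q}
Suppose that $M$ is closed, $f_*=0$, $\rho$ is faithful, and all chamber stabilisers are virtually solvable. Does $\tilde x$ give a strongly essential tribranched surface?
\end{q}

By Theorem~\ref{thm:exist} and Proposition~\ref{prop:ex}, every closed hyperbolic $3$-manifold has ideal points with $f_*=0$ and ideal points with $f_*\neq0$. Both kinds were found by passing to finite covers of uncontrolled degree.

\begin{q}
For a closed hyperbolic $M$, how large is the least $n$ for which an ideal point of a curve in $X_n(M)$ gives a strongly essential tribranched surface?
\end{q}

\end{document}
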